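\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Xh}{\hat{X}}
\newcommand{\Hh}{\hat{H}}
\DeclareMathOperator{\E}{E}
\let\P\relax
\DeclareMathOperator{\P}{P}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Universality of\\ Minimum Entropy Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum entropy pursuit (MEP) estimates a signal from linear measurements by choosing a consistent vector whose quantization has the least conditional empirical entropy. Jalali and Poor proved that MEP recovers every stationary $\psi^*$-mixing source on $[0,1]$ from Gaussian measurements taken at any rate above its upper information dimension.

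This paper gives a short, self-contained proof of their theorem. One application of Markov's inequality bounds the error of every quantized vector by its empirical entropy and its measurement residual, and one application of Chebyshev's inequality bounds the empirical entropy of the source. Lempel-Ziv coding, large deviations for mixing processes, continuity of entropy and singular value estimates are not used. The same two bounds give the guarantees for Lagrangian-MEP, with and without noise. The proof yields an explicit error rate and needs only strong mixing.
\end{abstract}

\section{Introduction}

In compressed sensing (CS), a decoder receives $Y^m=AX^n$, where $A$ is a known $m\times n$ matrix and typically $m<n$, and has to estimate $X^n$. The equations do not determine the signal, so the decoder must rely on its structure. A decoder that succeeds without being told the structure is called universal.

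For individual signals, Jalali, Maleki and Baraniuk \cite{JMB} obtained a universal decoder by minimizing Kolmogorov complexity. For random signals, Baron, Duarte and Zhu \cite{BD,ZBD} proposed least squares with an empirical entropy penalty. Jalali and Poor \cite{JP} defined the upper information dimension (ID) $\bar d_o(X)$ of a stationary process and introduced minimum entropy pursuit (MEP). Their main result \cite[Theorem 7]{JP} is that MEP recovers a $\psi^*$-mixing source from $(1+\delta)\bar d_o(X)n$ Gaussian measurements. They proved the same for the penalized decoder, which they named Lagrangian-MEP \cite[Theorems 8 and 9]{JP}. Gutman and \'Spiewak \cite{GS} later showed that, under a regularity condition on the marginals, no decoder succeeds at a rate below $\bar d_o(X)$.

The proof in \cite{JP} has three parts. First, the sequences of low empirical entropy are counted through the Lempel-Ziv code, whose analysis has to be redone for a growing alphabet. Second, the empirical entropy of the source is estimated from a continuity bound for entropy and an exponential convergence theorem for empirical distributions, adapted from \cite[Theorem III.1.7]{Shields}. Third, a $\chi^2$ tail bound with a tuned threshold is combined with a union bound and an estimate of the largest singular value of $A$. Later analyses of related decoders \cite{JM,J} rest on the same convergence theorem, and the decoders of \cite{RJEP} start from a given compression code. We know of no earlier proof of the MEP theorem by a different route.

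Here we replace these three parts by three lemmas with proofs of a few lines each. The devices are classical. Lemma~\ref{lem:kraft} is the usual bound, by the method of types, on Shtarkov's sum of maximized likelihoods \cite{Shtarkov}; Csisz\'ar \cite{Csiszar} used types to analyze minimum entropy decoding of linear codes over finite fields. Lemma~\ref{lem:source} bounds the empirical entropy by a log-likelihood, which is a smoothed form of the cost of Jalali and Maleki \cite{JM}; Jalali \cite{J} linked that cost to Lagrangian-MEP. Lemma~\ref{lem:matrix} applies Markov's inequality to a sum with Kraft weights, as Barron and Cover \cite{BC} did for density estimation. That method has been used for regression with random design \cite{KT}, and Kraft penalties have been used for noisy random projections \cite{HN}. Our contribution is to show that these devices suffice for the sharp sampling rate of MEP.

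Section~\ref{sec:background} collects the definitions and Section~\ref{sec:overview} outlines the argument. The theorems are stated in Section~\ref{sec:cs} and proved in Section~\ref{sec:proofs}. Closing comments are in Section~\ref{sec:conclusions}.

\section{Background}\label{sec:background}

\subsection{Notation}

Logarithms are in base $2$, $\|\cdot\|$ is the Euclidean norm, $x_i^j=(x_i,\ldots,x_j)$ and $x^j=x_1^j$. The quantizer $[x]_b=2^{-b}\lfloor 2^bx\rfloor$ acts on vectors coordinatewise. It maps $[0,1]$ onto a set $\Xc_b$ with $N=2^b+1\le 2^{b+1}$ elements. A statement holds \emph{with high probability} (w.h.p.) if it holds on events whose probabilities tend to one as $n\to\infty$.

\subsection{Conditional empirical entropy}

Let $u\in\Xc_b^n$ and $k<n$, and read the indices of $u$ modulo $n$. Let $V^{k+1}=u_{I-k}^{I}$, where $I$ is uniform on $\{1,\ldots,n\}$. The conditional empirical entropy of $u$ is $\Hh_k(u)=H(V_{k+1}|V^k)$.

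A \emph{kernel} $q$ of order $k$ assigns a distribution $q(\cdot|c)$ on $\Xc_b$ to each context $c\in\Xc_b^k$. The \emph{empirical kernel} $\hat q_u$ is the conditional law of $V_{k+1}$ given $V^k$, taken to be uniform for contexts that do not occur. Put
\[
L_q(u)=\prod_{i=1}^n q(u_i|u_{i-k}^{i-1}).
\]
Then $-\frac1n\log L_q(u)=\E[-\log q(V_{k+1}|V^k)]$. Since relative entropy is nonnegative, this is at least $\Hh_k(u)$, with equality for $q=\hat q_u$. Hence, for every kernel $q$ of order $k$,
\begin{equation}\label{eq:ml}
L_q(u)\le 2^{-n\Hh_k(u)}=L_{\hat q_u}(u).
\end{equation}

\subsection{ID of stationary processes}

For a stationary process $X=\{X_i\}_{i\ge1}$ with values in $[0,1]$, define, as in \cite{JP},
\[
\bar d_\ell(X)=\limsup_{b\to\infty}\frac{H([X_{\ell+1}]_b\,|\,[X^\ell]_b)}{b},
\qquad
\bar d_o(X)=\lim_{\ell\to\infty}\bar d_\ell(X).
\]
The limit exists because conditioning reduces entropy, so that $\bar d_\ell(X)$ is nonincreasing in $\ell$.

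\subsection{Mixing processes}

For $g\ge1$, let
\[
\psi^*(g)=\sup\frac{\P(F\cap G)}{\P(F)\P(G)},
\qquad
\alpha(g)=\sup\big(\P(F\cap G)-\P(F)\P(G)\big),
\]
where the suprema run over all $j$ and all events $F\in\sigma(X_1^j)$ and $G\in\sigma(X_{j+g}^\infty)$ of positive probability. The process is \emph{$\psi^*$-mixing} if $\psi^*(g)\to1$, and \emph{strongly mixing} if $\alpha(g)\to0$. Since $0\le\alpha(g)\le\psi^*(g)-1$, every $\psi^*$-mixing process is strongly mixing.

\section{Overview of results}\label{sec:overview}

The center of the proof is one inequality. For any given $t>0$, w.h.p.\ every $u\in\Xc_b^n$ satisfies
\[
\frac m2\log\big(1+t\|u-X^n\|^2\big)\le n\Hh_k(u)+t\|A(u-X^n)\|^2+n.
\]
The left side measures the error of $u$, and the right side is essentially the cost that the decoders minimize. Let $d>\bar d_o(X)$ and let $t$ be of order $4^b/n$. Comparing the output of either decoder with the source shows that the right side is at most $ndb+O(m)$. The normalized error is therefore $O(2^{-b}2^{ndb/m})$, which vanishes when $m/n$ stays above $d$ by a fixed margin.

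\section{Universal CS algorithm}\label{sec:cs}

\subsection{Minimum entropy pursuit}

Given $A$ and $Y^m$, MEP returns
\begin{equation}\label{eq:mep}
\Xh^n\in\argmin_{x\in[0,1]^n:\ Ax=Y^m}\Hh_k([x]_b),
\end{equation}
and Lagrangian-MEP returns
\begin{equation}\label{eq:lmep}
\Xh^n\in\argmin_{u\in\Xc_b^n}\Big(\Hh_k(u)+\frac{\lambda}{n^2}\|Au-Y^m\|^2\Big).
\end{equation}
Each cost takes finitely many values, so the minimum over a nonempty feasible set is attained. Throughout, $A\in\mathbb{R}^{m\times n}$ has i.i.d.\ $\mathcal N(0,1)$ entries and is independent of $X$. The parameters $m$, $b$, $k$ and $\lambda$ depend on $n$, and
\begin{equation}\label{eq:par}
b\to\infty,\qquad k\to\infty,\qquad kb=o(\log n).
\end{equation}

\subsection{Performance of MEP}

\begin{theorem}\label{thm:mep}
Let $X$ be a stationary process with values in $[0,1]$ that is $\psi^*$-mixing, or only strongly mixing. Assume \eqref{eq:par}, and let $m\ge\rho n$ for a constant $\rho>\bar d_o(X)$. Let $Y^m=AX^n$, and fix $d$ with $\bar d_o(X)<d<\rho$. There is a constant $C$ such that, w.h.p., every solution of \eqref{eq:mep} satisfies
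\begin{equation}\label{eq:rate}
\frac1{\sqrt n}\|\Xh^n-X^n\|\le C\,2^{-(1-d/\rho)b}.
\end{equation}
In particular, $\frac1{\sqrt n}\|\Xh^n-X^n\|\to0$ in probability.
\end{theorem}

\begin{remark}
Theorem 7 of \cite{JP} is the case $b=\lceil\log\log n\rceil$, $k=o(\log n/\log\log n)$ and $\rho=(1+\delta)\bar d_o(X)$. Three conventions are left out of the statement there but are used in its proof: $k$ diverges, the search is over $[0,1]^n$, and $\bar d_o(X)>0$. We have made the first two explicit. If $\bar d_o(X)=0$, the condition $m\ge(1+\delta)\bar d_o(X)n$ would allow $m=0$; Theorem~\ref{thm:mep} covers such sources at every positive rate.
\end{remark}

The next theorem treats Lagrangian-MEP with and without noise. The noise may depend on $A$ and $X$.

\begin{theorem}\label{thm:lmep}
Let $X$, $b$, $k$, $m$, $\rho$ and $d$ be as in Theorem~\ref{thm:mep}, and let $\lambda=\Theta(4^b)$. Let $Y^m=AX^n+Z^m$, where $\lambda\|Z^m\|^2\le C_0mn$ w.h.p.\ for some constant $C_0$. There is a constant $C$ such that, w.h.p., every solution of \eqref{eq:lmep} satisfies \eqref{eq:rate}.
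\end{theorem}

\begin{remark}
The choices $b=\lceil r\log\log n\rceil$ and $\lambda=(\log n)^{2r}$ of \cite{JP} give $\lambda\le4^b\le4\lambda$, so taking $Z^m=0$ yields \cite[Theorem 8]{JP}. In the setting of \cite[Theorem 9]{JP}, $\rho n\le m\le n$ and $\|Z^m\|=O(m/(\log m)^r)$ w.h.p. Then $\lambda\|Z^m\|^2=O(m^2)=O(mn)$, so that theorem follows as well.
\end{remark}

\section{Proofs}\label{sec:proofs}

We begin with three lemmas, all under \eqref{eq:par}. The first says that $n\Hh_k$ nearly satisfies Kraft's inequality.

\begin{lemma}\label{lem:kraft}
$\sum_{u\in\Xc_b^n}2^{-n\Hh_k(u)}\le2^{o(n)}$.
\end{lemma}

\begin{proof}
Every kernel $q$ of order $k$ has $\sum_uL_q(u)\le N^k$: bound the first $k$ factors of $L_q(u)$ by one, and sum over $u_n,u_{n-1},\ldots,u_1$ in this order. An empirical kernel is determined by $N^{k+1}$ block counts in $\{0,\ldots,n\}$, so there are at most $(n+1)^{N^{k+1}}$ empirical kernels. By \eqref{eq:ml},
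\[
\sum_u2^{-n\Hh_k(u)}=\sum_uL_{\hat q_u}(u)\le(n+1)^{N^{k+1}}N^k.
\]
This is $2^{o(n)}$, because $N^{k+1}\le2^{(b+1)(k+1)}=n^{o(1)}$.
\end{proof}

The second lemma is the only place where the law of the source matters.

\begin{lemma}\label{lem:source}
Let $X$ be stationary and strongly mixing with values in $[0,1]$, and let $d>\bar d_o(X)$. Then $\Hh_k([X^n]_b)\le db$ w.h.p.
\end{lemma}

\begin{proof}
Fix $\ell$ with $\bar d_\ell(X)<d$, and write $U_i=[X_i]_b$. Let $p$ be a kernel of order $\ell$ giving the conditional law of $U_{\ell+1}$ given $U^\ell$, and set
\[
q=\frac12\Big(p+\frac1N\Big),\qquad
W_i=\frac{-\log q(U_{i+\ell}|U_i^{i+\ell-1})}{b+2},\qquad
\bar W=\frac1n\sum_{i=1}^nW_i.
\]
Since $q\ge2^{-b-2}$, each $W_i$ lies in $[0,1]$. Since $q\ge p/2$, stationarity gives $\E\bar W\le(H(U_{\ell+1}|U^\ell)+1)/(b+2)$, and so $\limsup_n\E\bar W\le\bar d_\ell(X)$.

Once $k\ge\ell$, we may regard $q$ as a kernel of order $k$ that reads only the last $\ell$ symbols of its context. Only the first $\ell$ factors of $L_q(U^n)$ wrap around, and each of them is at least $2^{-b-2}$. Thus \eqref{eq:ml} gives
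\begin{equation}\label{eq:avg}
\frac{\Hh_k(U^n)}{b+2}\le\frac{\ell}{n}+\bar W.
\end{equation}
As $W_i$ is a function of $X_i^{i+\ell}$, Hoeffding's covariance identity gives, for $j>i+\ell$,
\[
\Cov(W_i,W_j)=\int_0^1\!\!\int_0^1\big(\P(W_i>y,W_j>z)-\P(W_i>y)\P(W_j>z)\big)\,dy\,dz\le\alpha(j-i-\ell).
\]
The covariances with $|i-j|\le\ell$ are at most one. Therefore, whatever the value of $b$,
\[
\Var\bar W\le\frac{2\ell+1}{n}+\frac2n\sum_{g=1}^n\alpha(g)\longrightarrow0.
\]
By Chebyshev's inequality, $\bar W-\E\bar W\to0$ in probability. The claim follows from \eqref{eq:avg}, since $\bar d_\ell(X)<d$ and $(b+2)/b\to1$.
\end{proof}

The third lemma contains all that we need about the matrix.

\begin{lemma}\label{lem:matrix}
For any deterministic $t=t_n>0$, w.h.p.\ the following hold for all $u\in\Xc_b^n$ and all $x\in[0,1]^n$:
\begin{align}
\frac m2\log\big(1+t\|u-X^n\|^2\big)&\le n\Hh_k(u)+t\|A(u-X^n)\|^2+n,\label{eq:key}\\
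\|A(x-[x]_b)\|^2&\le4n(n+m)4^{-b}.\label{eq:round}
\end{align}
\end{lemma}

\begin{proof}
For fixed $v\in\mathbb R^n$, the entries of $Av$ are i.i.d.\ $\mathcal N(0,\|v\|^2)$, so
\begin{equation}\label{eq:mgf}
\E e^{s\|Av\|^2}=(1-2s\|v\|^2)^{-m/2}\qquad\text{whenever }2s\|v\|^2<1.
\end{equation}
Take $s=-t\ln2$. Since $2\ln2>1$, we get $\E2^{-t\|Av\|^2}\le(1+t\|v\|^2)^{-m/2}$. Conditioning on $X^n$ and using Lemma~\ref{lem:kraft}, we see that
\[
S=\sum_{u\in\Xc_b^n}2^{-n\Hh_k(u)}\,2^{-t\|A(u-X^n)\|^2}\big(1+t\|u-X^n\|^2\big)^{m/2}
\]
has $\E S\le2^{o(n)}$. By Markov's inequality, $S\le2^n$ w.h.p. In that case every term of $S$ is at most $2^n$, and taking logarithms gives \eqref{eq:key}.

Now take $s=1/(4n)$ and $v\in\{0,1\}^n$. By \eqref{eq:mgf} and Markov's inequality,
\[
\P\big(\|Av\|^2>4n(n+m)\big)\le2^{m/2}e^{-n-m}\le e^{-n}.
\]
So, with probability at least $1-(2/e)^n$, the bound $\|Av\|^2\le4n(n+m)$ holds at every vertex of $[0,1]^n$, and by convexity on the whole cube. Choosing $v=2^b(x-[x]_b)$ gives \eqref{eq:round}.
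\end{proof}

\subsection{Proof of Theorem \ref{thm:mep}}

Let $t=4^b/n$, and work on the event where the conclusions of Lemmas~\ref{lem:source} and~\ref{lem:matrix} hold. Let $\Xh^n$ solve \eqref{eq:mep} and put $u=[\Xh^n]_b$. Since $X^n$ is feasible, $\Hh_k(u)\le\Hh_k([X^n]_b)\le db$. Since $AX^n=A\Xh^n$, \eqref{eq:round} gives $t\|A(u-X^n)\|^2\le4(n+m)$. Insert both bounds in \eqref{eq:key}, divide by $m$, and use $n/m\le1/\rho$:
\[
\frac12\log\Big(1+\frac{4^b}{n}\|u-X^n\|^2\Big)\le\frac{db+5}{\rho}+4.
\]
Hence $\|u-X^n\|/\sqrt n\le2^{4+5/\rho}\,2^{-(1-d/\rho)b}$. Since $\|\Xh^n-u\|/\sqrt n\le2^{-b}$, \eqref{eq:rate} holds with $C=1+2^{4+5/\rho}$. \qed

\subsection{Proof of Theorem \ref{thm:lmep}}

Let $t=\lambda/(2n)$, so that a solution $\Xh^n$ of \eqref{eq:lmep} minimizes $n\Hh_k(u)+2t\|Au-Y^m\|^2$. Work on the event where the noise bound and the conclusions of Lemmas~\ref{lem:source} and~\ref{lem:matrix} hold. Comparing $\Xh^n$ with $[X^n]_b$, and using $\|v+w\|^2\le2\|v\|^2+2\|w\|^2$ twice, we obtain
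\begin{align*}
n\Hh_k(\Xh^n)+t\|A(\Xh^n-X^n)\|^2
&\le n\Hh_k(\Xh^n)+2t\|A\Xh^n-Y^m\|^2+2t\|Z^m\|^2\\
&\le n\Hh_k([X^n]_b)+2t\|A[X^n]_b-Y^m\|^2+2t\|Z^m\|^2\\
&\le ndb+4t\|A(X^n-[X^n]_b)\|^2+6t\|Z^m\|^2\\
&\le ndb+8\lambda4^{-b}(n+m)+3C_0m.
\end{align*}
The last line is $ndb+O(m)$. So \eqref{eq:key} with $u=\Xh^n$ gives
\[
\frac12\log\Big(1+\frac{\lambda}{2n}\|\Xh^n-X^n\|^2\Big)\le\frac{db}{\rho}+O(1),
\]
and \eqref{eq:rate} follows because $\lambda=\Theta(4^b)$. \qed

\section{Conclusions}\label{sec:conclusions}

The recovery theorems of Jalali and Poor follow from two elementary formulas, the likelihood formula \eqref{eq:ml} and the Gaussian integral \eqref{eq:mgf}, together with the inequalities of Markov and Chebyshev. The empirical distribution of the source never has to be estimated. Mixing enters only through the variance of a single average of bounded random variables, which is why strong mixing, with no assumption on its rate, can replace $\psi^*$-mixing.

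\begin{thebibliography}{99}

\bibitem{JMB}
S.~Jalali, A.~Maleki, and R.~G. Baraniuk, ``Minimum complexity pursuit for universal compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014. arXiv:1208.5814.

\bibitem{BD}
D.~Baron and M.~F. Duarte, ``Universal MAP estimation in compressed sensing,'' in \emph{Proc. 49th Allerton Conf. on Communication, Control, and Computing}, 2011.

\bibitem{ZBD}
J.~Zhu, D.~Baron, and M.~F. Duarte, ``Recovery from linear measurements with complexity-matching universal signal estimation,'' arXiv:1204.2611.

\bibitem{JP}
S.~Jalali and H.~V. Poor, ``Universal compressed sensing,'' arXiv:1406.7807. Journal version: ``Universal compressed sensing for almost lossless recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, 2017. Theorem numbers refer to the arXiv text.

\bibitem{GS}
Y.~Gutman and A.~\'Spiewak, ``Optimal compressed sensing for mixing stochastic processes,'' arXiv:2507.23175.

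\bibitem{Shields}
P.~C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}. American Mathematical Society, 1996.

\bibitem{JM}
S.~Jalali and A.~Maleki, ``New approach to Bayesian high-dimensional linear regression,'' arXiv:1607.02613.

\bibitem{J}
S.~Jalali, ``Theoretical links between universal and Bayesian compressed sensing algorithms,'' arXiv:1801.01069.

\bibitem{RJEP}
F.~E. Rezagah, S.~Jalali, E.~Erkip, and H.~V. Poor, ``Compression-based compressed sensing,'' arXiv:1601.01654.

\bibitem{Shtarkov}
Yu.~M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol.~23, no.~3, 1987.

\bibitem{Csiszar}
I.~Csisz\'ar, ``Linear codes for sources and source networks: Error exponents, universal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, pp.~585--592, 1982.

\bibitem{BC}
A.~R. Barron and T.~M. Cover, ``Minimum complexity density estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~4, pp.~1034--1054, 1991.

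\bibitem{KT}
M.~Kawakita and J.~Takeuchi, ``Minimum description length principle in supervised learning with application to lasso,'' arXiv:1607.02914.

\bibitem{HN}
J.~Haupt and R.~Nowak, ``Signal reconstruction from noisy random projections,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, pp.~4036--4048, 2006.

\end{thebibliography}

\end{document}
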